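\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Zp}{\ZZ[\tfrac1p]}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CW}{\mathcal W}
\newcommand{\HG}{\hat G}
\newcommand{\HT}{\hat T}
\newcommand{\LG}{{}^LG}
\newcommand{\uZ}{\underline Z}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

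\title[Moduli of Langlands parameters by a parity argument]{The geometry of moduli of Langlands parameters by a parity argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dat, Helm, Kurinczuk and Moss proved that the moduli space of Langlands parameters of a non-archimedean local field is a reduced local complete intersection, flat over $\ZZ[\frac1p]$, and that over $\ZZ_\ell$ it classifies $\ell$-adically continuous parameters. We give a short proof of this theorem in full generality. Earlier proofs obtain flatness from Lusztig's theorem that a reductive group has finitely many unipotent classes, which rests on Deligne--Lusztig theory. We prove the required finiteness directly, in every characteristic and for disconnected groups: the dimensions of the relevant conjugation-stable varieties all have the same parity, so a class cannot move in a one-parameter family. The rest of the proof needs neither a reduction to tame parameters nor the case of $\GL_n$.
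\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
Let $F$ be a non-archimedean local field whose residue field has $q$ elements and characteristic $p$. Write $W_F\supset I_F\supset P_F$ for its Weil, inertia and wild inertia groups. The Langlands parameters of a reductive group over $F$ vary in algebraic families. Extending a construction of Helm \cite{He} for $\GL_n$, Dat, Helm, Kurinczuk and Moss \cite{DHKM} assembled them into a scheme over $\Zp$, and proved that this scheme is a flat, reduced, local complete intersection. Related constructions are due to Zhu \cite{Zh} and to Fargues and Scholze \cite[Chapter VIII]{FS}; see \cite{Da} for an exposition.

The main difficulty is already present for tame parameters of a split group with dual group $\HG$. These are the pairs $(\CF,\sigma)\in\HG\times\HG$ with $\CF\sigma\CF^{-1}=\sigma^q$, and one must show that they form a variety of the expected dimension in each characteristic $\ell\neq p$. If $q\equiv1$ modulo a large power of $\ell$, every commuting pair with $\sigma$ unipotent is a solution. An infinite family of unipotent classes in $\HG(\overline{\mathbb F}_\ell)$ would then make the dimension too large. So the theorem contains the finiteness of the number of unipotent classes, even in bad characteristic. The existing proofs take this finiteness from Lusztig \cite{Lu}, who deduced it from the Deligne--Lusztig theory of characters of finite reductive groups.

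Here we prove it by comparing two elementary dimension estimates, and then derive the theorem of \cite{DHKM} directly from the equations of the moduli space.

\subsection{The moduli space}\label{ss:setup}
Let $\HG$ be a split reductive group scheme over $\Zp$, of relative dimension $d$. We let $W_F$ act on $\HG$ through a finite discrete quotient $W$, and put $\LG=\HG\rtimes W$. The action may be wildly ramified and need not preserve a Borel pair. We identify a $1$-cocycle valued in $\HG$ with the corresponding \emph{$L$-homomorphism}, that is, a homomorphism to $\LG$ lifting the natural map to $W$.

Choose an arithmetic Frobenius $\Fr\in W_F/P_F$ and a topological generator $s$ of $I_F/P_F$. They generate a dense subgroup
\[
s^{\ZZ[1/q]}\rtimes\Fr^{\ZZ}=\langle\,\Fr,s\mid \Fr\,s\,\Fr^{-1}=s^q\,\rangle
\]
of $W_F/P_F$, whose preimage in $W_F$ is denoted by $W_F^0$. Let $P_F^e$ be an open subgroup of $P_F$ that is normal in $W_F$ and maps trivially to $W$. We set
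\[
P=P_F/P_F^e,\qquad \Gamma=W_F^0/P_F^e,\qquad \CW=W_F/P_F^e .
\]
Thus $P$ is a finite $p$-group, and $\Gamma$ is a finitely generated dense subgroup of $\CW$. The $L$-homomorphisms from the abstract groups $\Gamma$ and $P$ are represented by affine $\Zp$-schemes of finite type
\[
Z=\uZ^1(\Gamma,\HG)=\Spec R\qquad\text{and}\qquad Y=\uZ^1(P,\HG).
\]
A morphism of such schemes is called \emph{syntomic} if it is flat and its fibers are local complete intersections. The main theorem has two parts, of which this is the first.

\begin{thm}[{\cite[Theorems 1.3 and 4.1(i)]{DHKM}}]\label{thm:geometry}
The scheme $Y$ is smooth over $\Zp$, and the restriction map $Z\to Y$ is syntomic. The scheme $Z$ is syntomic over $\Zp$ of pure relative dimension $d$, hence of pure absolute dimension $d+1=\dim\HG$. It is generically smooth over $\Zp$, and it is reduced.
\end{thm}

The full space $\uZ^1(W_F^0,\HG)$ is the union of the schemes $Z$ as $P_F^e$ shrinks. Each is open and closed in the larger ones, since a representation of a finite $p$-group is trivial exactly where its averaging idempotent has full rank. The theorem therefore holds for the full space too.

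\subsection{Continuous parameters}
Let $\ell\neq p$ be a prime, and put $R_\ell=R\otimes\ZZ_\ell$. Following \cite{He,DHKM}, we call an $L$-homomorphism $\psi:\CW\to\LG(A)$ over a $\ZZ_\ell$-algebra $A$ \emph{$\ell$-adically continuous} if it is the pushforward, along a map of $\ZZ_\ell$-algebras $A_0\to A$, of an $L$-homomorphism $\psi_0:\CW\to\LG(A_0)$ such that $A_0$ is $\ell$-adically separated and $\psi_0\bmod\ell^i$ has open kernel for all $i$. Here is the second part of the main theorem.

\begin{thm}[{\cite[Theorems 1.6 and 4.1(ii)]{DHKM}}]\label{thm:adic}
The rings $R$ and $R_\ell$ are $\ell$-adically separated. The universal $L$-homomorphism $\Gamma\to\LG(R)$ has a unique $\ell$-adically continuous extension $\varphi_\ell:\CW\to\LG(R_\ell)$. Every $\ell$-adically continuous $L$-homomorphism $\CW\to\LG(A)$ is the pushforward of $\varphi_\ell$ along a unique map of $\ZZ_\ell$-algebras $R_\ell\to A$.
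\end{thm}

As $R_\ell$ is noetherian, it makes no difference whether $A_0$ is required to be noetherian. The further results of \cite{DHKM}, on components, banal primes and GIT quotients, are not treated here.

\subsection{Conjugacy classes}
We prove finiteness in the following form, which applies directly to the image of $s$ under a parameter.

\begin{thm}\label{thm:finite}
Let $k$ be an algebraically closed field, let $\tilde H\subset\GL_n(k)$ be a closed subgroup whose identity component $H$ is reductive, and let $E\subset k^\times$ be finite. The elements of $\tilde H$ with all eigenvalues in $E$ form finitely many $H$-conjugacy classes.
\end{thm}

To see the idea, let $X$ be an irreducible closed conjugation-stable set of unipotent elements of $H$, and let $U$ and $U^-$ be opposite maximal unipotent subgroups. The sets $X\cap U$ and $X\cap U^-$ are the attracting and repelling sets of an action of $\Gm$ on $X$, and this gives $\dim X\le2\dim(X\cap U)$. Counting pairs of Borel subgroups gives the reverse inequality. So $\dim X$ is always even. But a one-parameter family of classes has dimension one more than its general member.

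Section \ref{sec:classes} proves Theorem \ref{thm:finite}. Section \ref{sec:geometry} deduces flatness, and then finds a point of a simple form on each irreducible component in characteristic zero. These points are smooth, which gives reducedness. They also have bounded image, which gives Theorem \ref{thm:adic} in Section \ref{sec:adic}.

\subsection{Relation to earlier work}
The statement of Theorem \ref{thm:finite} is known. Its essential case, that of unipotent classes, is due to Richardson \cite{Ri} in good characteristic and to Lusztig \cite{Lu} in general. For disconnected groups see \cite{Sp}, or the counting argument of Fulman and Guralnick \cite{FG} that is used in \cite{DHKM}. The estimate by pairs of Borel subgroups is Steinberg's \cite{St2}, and for a single unipotent class $O$ the formula $\dim O=2\dim(O\cap U)$ is classical \cite{St2,Sp}. Lemma \ref{lem:attract} is a weak form, valid for singular varieties, of a dimension count of Bia{\l}ynicki-Birula \cite{BB}, and may well be folklore; attracting and repelling sets are paired in a similar way in \cite{MV}. To our knowledge, the new step is to combine the two estimates for all stable subvarieties, and to deduce finiteness from parity.

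The deduction of flatness from finiteness follows the dimension count of \cite{DHKM,FS,Zh}. Like Fargues and Scholze, we treat wild inertia one geometric point at a time. This replaces the reduction to tame parameters of \cite[\S3]{DHKM}, together with its integral models of centralizers, pseudocharacters and strong approximation. Only the standard Lemma \ref{lem:smooth}, which is also \cite[Lemma A.1]{DHKM}, remains, and we include its proof.

Our smooth points are those of Bellovin and Gee \cite{BG}, also used in \cite{DHKM}. We construct them by applying the Jacobson--Morozov theorem twice, a device taken from Booher and Patrikis \cite{BP}, so the theory of associated cocharacters is not needed. The use of the building to make these points integral is as in \cite[\S2.4]{DHKM}; see also \cite{La}. Finally, we construct $\varphi_\ell$ directly, where \cite{DHKM} appeals to the case of $\GL_n$ from \cite{He}. The finitely generated $\ZZ_\ell$-module that appears in this step is of the kind used to define continuity in \cite{FS,Zh}.

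\subsection{Standard results}
Besides basic dimension theory and the structure theory of linear algebraic groups, we use the following general facts. The groups in (S1)--(S3) are over an algebraically closed field $k$.
\begin{itemize}
\item[(S1)] Every automorphism of a connected linear algebraic group stabilizes a Borel subgroup \cite[7.2]{St1}.
\item[(S2)] If a finite group of order invertible in $k$ acts on a connected reductive group, the fixed subgroup has reductive identity component \cite[Theorem 2.1]{PY}.
\item[(S3)] (Jacobson--Morozov.) In characteristic zero, every unipotent element of a connected reductive group is the image of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ under an algebraic homomorphism from $\SL_2$.
\item[(S4)] Let $X'\to X$ be a smooth morphism of noetherian schemes, of relative dimension $a$. If a closed subscheme of $X'$ is locally cut out by $b$ equations and has fibers of dimension at most $a-b$, then it is syntomic over $X$ of pure relative dimension $a-b$. (The equations form a regular sequence on the fibers, so \cite[Corollary to Theorem 22.5]{Ma} applies.)
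\end{itemize}
For Theorem \ref{thm:adic} we also use the basic properties of the building of a split group, which are recalled in \S\ref{ss:integral}.

\section{Conjugacy classes in a reductive group}\label{sec:classes}

In this section $k$ is any algebraically closed field, and varieties are identified with their $k$-points. We use twice that any two distinct points of an irreducible variety lie on an irreducible curve in it.

\subsection{Attracting and repelling sets}
Let $\Gm$ act linearly on a finite-dimensional vector space $V$. Write $V=V^{>0}\oplus V^{\le0}$ according to the sign of the weights.

\begin{lemma}\label{lem:attract}
If $X\subset V$ is closed, irreducible, $\Gm$-stable and contains $0$, then
\[
\dim X\le\dim(X\cap V^{>0})+\dim(X\cap V^{\le0}).
\]
\end{lemma}

\begin{proof}
Choose linear coordinates with $x_i(t\cdot v)=t^{w_i}x_i(v)$, numbered so that $w_i>0$ exactly for $i\le r$. Put $w=w_1\cdots w_r$, and consider
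\[
y=(x_1^{w/w_1},\dots,x_r^{w/w_r}):V\longrightarrow k^r .
\]
We have $y(t\cdot v)=t^wy(v)$, and $y$ is finite on $V^{>0}$. Hence $y(X\cap V^{>0})$ is a closed cone of dimension $a=\dim(X\cap V^{>0})$. Choose a linear subspace $L\subset k^r$ of codimension $a$ meeting this cone only in $0$. Let $X'$ be an irreducible component of $X\cap y^{-1}(L)$ through $0$. Then $X'$ is $\Gm$-stable, $\dim X'\ge\dim X-a$, and $X'\cap V^{>0}=\{0\}$. It suffices to show that $X'\subset V^{\le0}$.

If not, $X'$ contains an irreducible curve through $0$ that does not lie in $V^{\le0}$. A branch of this curve at $0$ gives a point $v\in X'(k[[z]])$ with $v(0)=0$ and $x_i(v)\neq0$ for some $i\le r$. After substituting $z^w$ for $z$, the number
\[
\kappa=\min_{i\le r}\ \frac{\ord_z x_i(v)}{w_i}
\]
is a positive integer. The point $v'=z^{-\kappa}\cdot v$ of $X'(k((z)))$ has coordinates $z^{-\kappa w_i}x_i(v)$. Those with $i\le r$ lie in $k[[z]]$, and one of them is a unit. Those with $i>r$ lie in $zk[[z]]$. As $X'$ is closed, $v'(0)$ is a nonzero point of $X'\cap V^{>0}$, a contradiction.
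\end{proof}

\subsection{A dimension formula}
Let $H\subset\tilde H\subset\GL_n(k)$ and $E$ be as in Theorem \ref{thm:finite}. Fix opposite Borel subgroups $B=UT$ and $B^-$ of $H$, where $T=B\cap B^-$ and $U$ is the unipotent radical of $B$. Let $\CB$ be the variety of Borel subgroups of $H$, and put $\nu=\dim\CB=\dim U$.

Fix a connected component $H\theta$ of $\tilde H$. Since Borel pairs are conjugate, we may choose $\theta$ to normalize $B$ and $T$, hence also $B^-$. The elements of $H\theta$ that normalize $B$ are then those of $B\theta$, and likewise for $B^-$. The $T$-conjugacy class of an element $x\in T\theta$ is $T_1x$, where $T_1$ is the torus $\{t\theta t^{-1}\theta^{-1}:t\in T\}$. Put $\delta=\dim T_1$. For the identity component one has $\delta=0$.

Let $\CE$ be the set of elements of $H\theta$ with all eigenvalues in $E$. It is closed in the matrix space $M_n(k)$, because the matrices with eigenvalues in $E$ form a closed subset of $M_n(k)$ contained in $\GL_n(k)$.

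\begin{lemma}\label{lem:torus}
We have $\dim(\CE\cap T\theta)\le\delta$.
\end{lemma}

\begin{proof}
Some positive power of $\theta$ lies in $H$, and hence in $T$. So $\theta$ acts on $T$ with finite order, and $T=T_1T^\theta$. Every $T$-class in $T\theta$ therefore contains an element $t\theta$ with $t$ commuting with $\theta$. If $t\theta\in\CE$, each eigenvalue of $t$ is the quotient of an element of $E$ by an eigenvalue of $\theta$. As $T$ is diagonalizable, this leaves finitely many $t$. So $\CE\cap T\theta$ is a finite union of $T$-classes.
\end{proof}

Let $\lambda:\Gm\to T$ be the sum of the positive coroots, and let $\Gm$ act on $M_n(k)$ by $t\cdot x=\lambda(t)x\lambda(t)^{-1}$. The cocharacter $\lambda$ is strictly dominant and commutes with $\theta$. Hence, for $x\in H\theta$:
\begin{itemize}
\item $\lim_{t\to0}t\cdot x$ exists in $H\theta$ if and only if $x\in B\theta$. It then equals $\pi(x)$, where $\pi:B\theta=U\cdot T\theta\to T\theta$ is the projection.
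\item $\lim_{t\to\infty}t\cdot x$ exists in $H\theta$ if and only if $x\in B^-\theta$.
\end{itemize}

\begin{prop}\label{prop:parity}
Let $X\subset\CE$ be closed, irreducible and stable under conjugation by $H$. Then
\[
\dim X=2\dim(X\cap B\theta)-\delta .
\]
In particular, $\dim X\equiv\delta\pmod 2$.
\end{prop}

\begin{proof}
Consider the closed subvariety
\[
\tilde X=\{(x,B')\in X\times\CB:\ xB'x^{-1}=B'\},
\]
which is nonempty by (S1). The group $H$ permutes the fibers of $\tilde X\to\CB$ transitively, and two of these fibers are $X\cap B\theta$ and $X\cap B^-\theta$. They are thus nonempty of the same dimension $b$, and $\dim\tilde X=b+\nu$.

\emph{The inequality $\dim X\le2b-\delta$.} Choose $x_0\in\pi(X\cap B\theta)$. This point is fixed by $\Gm$, and it lies in $X$ because $X$ is closed and $\Gm$-stable. The fibers of $\pi:X\cap B\theta\to T\theta$ over the points of $T_1x_0$ are all $T$-conjugate to $X\cap Ux_0$. Hence $\dim(X\cap Ux_0)\le b-\delta$.

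We apply Lemma \ref{lem:attract} to the translate $X-x_0$ in $V=M_n(k)$. For $x\in X$, the condition $x-x_0\in V^{>0}$ says that $\lim_{t\to0}t\cdot x=x_0$, that is, $x\in Ux_0$. The condition $x-x_0\in V^{\le0}$ says that $\lim_{t\to\infty}t\cdot x$ exists in $V$, hence in $X$; that is, $x\in B^-\theta$. We obtain $\dim X\le(b-\delta)+b$.

\emph{The inequality $\dim X\ge2b-\delta$.} We estimate the dimension of $\tilde X\times_X\tilde X$ in two ways. On an irreducible component of $\tilde X$ of maximal dimension, every nonempty fiber of the map to $X$ has dimension at least $\dim\tilde X-\dim X$. Therefore
\begin{equation}\label{eq:lower}
\dim(\tilde X\times_X\tilde X)\ge2\dim\tilde X-\dim X=2b+2\nu-\dim X .
\end{equation}
Now project $\tilde X\times_X\tilde X$ to $\CB\times\CB$. By the Bruhat decomposition, $H$ has finitely many orbits on $\CB\times\CB$. Each contains a pair $(B,B')$ with $T\subset B'$, and has dimension $2\nu-\dim(U\cap B')$. The fiber over $(B,B')$ is the set of $x\in X\cap B\theta$ that normalize $B'$. It is closed and $\Gm$-stable, so with $x$ it contains $\pi(x)$. The element $x\pi(x)^{-1}$ of $U$ then normalizes $B'$, and so lies in $U\cap B'$. Thus the fiber is contained in $(U\cap B')\cdot(\CE\cap T\theta)$. By Lemma \ref{lem:torus},
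\begin{equation}\label{eq:upper}
\dim(\tilde X\times_X\tilde X)\le2\nu+\delta .
\end{equation}
Comparing \eqref{eq:lower} with \eqref{eq:upper} gives the inequality.
\end{proof}

\subsection{Finiteness}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
We may work in one component $H\theta$. A class is open in its closure, so by noetherian induction it suffices to show that each $X$ as in Proposition \ref{prop:parity} contains a dense class.

Let $O\subset X$ be a class of the largest dimension $m$, and suppose that $\overline O\neq X$. Choose an irreducible curve $C\subset X$ that meets $O$ and does not lie in $\overline O$. Let $X'$ be the closure of $\{hxh^{-1}:h\in H,\ x\in C\}$. It is irreducible and $H$-stable, and it strictly contains $\overline O$, so $\dim X'\ge m+1$. On the other hand, the constructible set $\{(x,hxh^{-1}):h\in H,\ x\in C\}$ dominates $X'$, and its fibers over $C$ have dimension at most $m$. So $\dim X'=m+1$. But Proposition \ref{prop:parity} says that $\dim X'$ and $\dim\overline O=m$ have the same parity.
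\end{proof}

\section{Geometry of the space of parameters}\label{sec:geometry}

We return to the notation of \S\ref{ss:setup}. Fix a closed embedding $\LG\subset\GL_n$ over $\Zp$, for instance by inducing one of $\HG$. Put $M=q^{n!}-1$, an integer prime to $p$.

\subsection{Equations}\label{ss:equations}
By the Schur--Zassenhaus theorem, $P$ has a closed complement $S$ in $I_F/P_F^e$, unique up to $P$-conjugacy. We lift $s$ to $S$. By the uniqueness, we can lift $\Fr$ to an element of $\CW$ that normalizes $S$. Keeping the same names for these lifts, we have
\[
\CW=P\rtimes(S\rtimes\Fr^\ZZ),\qquad
\Gamma=P\rtimes\langle\,\Fr,s\mid\Fr\,s\,\Fr^{-1}=s^q\,\rangle .
\]
A point of $Z$ is therefore a triple $(\phi,\CF,\sigma)$, with $\phi\in Y$, $\CF\in\HG\rtimes\Fr$ and $\sigma\in\HG\rtimes s$, such that
\begin{gather}
\CF\phi(x)\CF^{-1}=\phi(\Fr\,x\,\Fr^{-1}),\qquad
\sigma\phi(x)\sigma^{-1}=\phi(sxs^{-1})\qquad(x\in P),\label{eq:wild}\\
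\CF\sigma\CF^{-1}=\sigma^q.\label{eq:tame}
\end{gather}
At a geometric point of $Z$, equation \eqref{eq:tame} shows that $\alpha\mapsto\alpha^q$ permutes the eigenvalues of $\sigma$. There are at most $n$ of them, so
\begin{equation}\label{eq:eigen}
\alpha^M=1\quad\text{for every eigenvalue $\alpha$ of $\sigma$.}
\end{equation}

Let $\tilde Z$ be the scheme of triples that satisfy \eqref{eq:wild} alone. Let $\CC\to Y$ be the group scheme whose fiber $\CC_\phi$ is the centralizer of $\phi(P)$ in $\HG$. Since $\Fr\,s\,\Fr^{-1}s^{-q}=1$ in $\Gamma$, we have a morphism of $Y$-schemes
\[
\mu:\tilde Z\longrightarrow\CC,\qquad(\phi,\CF,\sigma)\longmapsto\CF\sigma\CF^{-1}\sigma^{-q},
\]
and $Z$ is the preimage of the unit section.

\begin{lemma}\label{lem:smooth}
The scheme $Y$ is smooth over $\Zp$, and $\CC$ and $\tilde Z$ are smooth over $Y$. On a connected component of $Y$ where $\CC\to Y$ has relative dimension $c$, the morphisms $\tilde Z\to Y$ and $Y\to\Spec\Zp$ have relative dimensions $2c$ and $d-c$.
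\end{lemma}

\begin{proof}
Let $J$ be a square-zero ideal in a $\Zp$-algebra $A$. The map $\LG(A)\to\LG(A/J)$ is surjective, and its kernel $\mathfrak k=\Lie(\HG)\otimes J$ is a $\Zp$-module. So $H^1(P,\mathfrak k)$ and $H^2(P,\mathfrak k)$ vanish for every action of $P$ on $\mathfrak k$. The vanishing of $H^2$ shows that every point of $Y(A/J)$ lifts to $Y(A)$, so $Y$ is smooth. The vanishing of $H^1$ shows that any two lifts are $\mathfrak k$-conjugate. Hence, given $\phi,\phi'\in Y(A)$, any element of $\HG(A/J)$ conjugating $\phi$ to $\phi'$ modulo $J$ lifts to an element of $\HG(A)$ conjugating $\phi$ to $\phi'$. This means that
\[
\HG\times Y\longrightarrow Y\times Y,\qquad(g,\phi)\longmapsto(g\phi g^{-1},\phi)
\]
is smooth.

Now $\CC\to Y$ is a base change of this morphism. So is the $Y$-scheme of solutions of either equation in \eqref{eq:wild}: for $w\in\{\Fr,s\}$ with image $\bar w\in W$, the element $g\bar w$ is a solution if and only if $g$ conjugates the $L$-homomorphism $x\mapsto\bar w\phi(w^{-1}xw)\bar w^{-1}$ to $\phi$. Thus $\tilde Z\to Y$ is smooth, and its nonempty geometric fibers have the form $\CC_\phi\CF\times\CC_\phi\sigma$. Finally, the orbit map $\HG_k\to Y_k$ of a geometric point $\phi\in Y(k)$ is another base change. It is smooth with fiber $\CC_\phi$, so $Y_k$ has dimension $d-c$ at $\phi$.
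\end{proof}

\subsection{Flatness}

\begin{prop}\label{prop:flat}
The morphism $Z\to Y$ is syntomic, and $Z$ is syntomic over $\Zp$ of pure relative dimension $d$.
\end{prop}

\begin{proof}
We work over a connected component of $Y$, with $c$ as in Lemma \ref{lem:smooth}. The unit section of $\CC$ is locally cut out by $c$ equations, so the same holds for $Z$ in $\tilde Z$. By (S4) and Lemma \ref{lem:smooth}, it suffices to prove that $\dim Z_\phi\le c$ for every geometric point $\phi\in Y(k)$.

Let $\tilde H$ be the normalizer of the finite group $\phi(P)$ in $\LG(k)$. Its identity component is $H=\CC_\phi^\circ$, which is reductive by (S2). By \eqref{eq:wild}, \eqref{eq:eigen} and Theorem \ref{thm:finite}, the map $(\phi,\CF,\sigma)\mapsto\sigma$ sends $Z_\phi$ into finitely many $H$-classes in $\tilde H$. Let $O$ be one of them. The fiber over $\sigma\in O$ is empty or a coset of the centralizer of $\sigma$ in $\CC_\phi$, which has dimension $c-\dim O$. So the preimage of $O$ has dimension at most $c$.
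\end{proof}

\subsection{Standard points}
Let $k$ be an algebraically closed field of characteristic zero, and fix $q^{1/2}\in k$. For an algebraic homomorphism $j:\SL_2\to\HG_k$, put
\[
u_j=j\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\lambda_j(t)=j\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix}.
\]
Conjugation by $\lambda_j(t)$ multiplies $\log u_j$ by $t^2$.

\begin{defn}
A point $(\phi,\CF,\sigma)\in Z(k)$ is \emph{standard} if there are such a $j$ and a finite subgroup $\Lambda\subset\LG(k)$ commuting with $j(\SL_2)$ for which
\[
\phi(P)\subset\Lambda,\qquad\sigma\in u_j\Lambda,\qquad\CF\in\lambda_j(q^{1/2})\Lambda .
\]
\end{defn}

We need two remarks on a linear algebraic group $D$ over $k$. First, its unipotent elements lie in $D^\circ$, because the characteristic is zero. Second, every coset $xD^\circ$ contains an element of finite order. Indeed, we may replace $x$ by its semisimple part, and the closure of the group generated by $x$ is then the product of a torus and a finite group.

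\begin{prop}\label{prop:standard}
Every irreducible component of $Z_k$ contains a standard point.
\end{prop}

\begin{proof}
Choose a point $(\phi,\CF,\sigma)$ that lies on the given component and on no other. Let $\sigma=\tau u$ be the Jordan decomposition, with $\tau$ semisimple. Both $\tau$ and $u$ normalize $\phi(P)$, and $u$ centralizes it by the first remark. By \eqref{eq:eigen} we have $\tau^M=1$. So $\Delta=\phi(P)\langle\tau\rangle$ is a finite group commuting with $u$. Equation \eqref{eq:tame} gives $\CF\tau\CF^{-1}=\tau^q$ and $\CF u\CF^{-1}=u^q$; in particular $\CF$ normalizes $\Delta$.

Let $D\subset\LG_k$ be the group of elements that normalize $\Delta$ and commute with $u$. Then $D^\circ$ lies in $\HG_k$ and centralizes $\Delta$, so it centralizes $\phi(P)$ and $\sigma$. The triples $(\phi,\CF',\sigma)$ with $\CF'\in\CF D^\circ$ thus form an irreducible subset of $Z_k$ through our point, and they all lie on the given component. We show that one of them is standard.

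By (S2) and (S3), applied to the centralizer of $\Delta$ in $\HG_k$, there is a homomorphism $j_0$ commuting with $\Delta$ such that $u_{j_0}=u$. Then $\lambda_{j_0}(q^{1/2})^{-1}\CF$ lies in $D$, and we choose an element of finite order
\[
\gamma\in\lambda_{j_0}(q^{1/2})^{-1}\CF D^\circ .
\]
The group $\Lambda=\Delta\langle\gamma\rangle$ is finite and commutes with $u$. By (S2) and (S3) again, there is a homomorphism $j$ commuting with $\Lambda$ such that $u_j=u$. The elements $\lambda_{j_0}(t)^{-1}\lambda_j(t)$ centralize $\Delta$ and $u$. They form a connected family through $1$, so they lie in $D^\circ$. Therefore
\[
\lambda_j(q^{1/2})\gamma\ \in\ \lambda_{j_0}(q^{1/2})D^\circ\gamma=\lambda_{j_0}(q^{1/2})\gamma D^\circ=\CF D^\circ ,
\]
and $(\phi,\lambda_j(q^{1/2})\gamma,\sigma)$ is the required point.
\end{proof}

\subsection{Generic smoothness}

\begin{prop}\label{prop:smoothpoint}
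The morphism $Z\to Y$ is smooth at every standard point.
\end{prop}

\begin{proof}
Let $(\phi,\CF,\sigma)$ be standard, and put $\mathfrak h=\Lie\CC_\phi$. Since $\mu$ is a morphism of smooth $Y$-schemes, it suffices to show that its differential along the fiber $\CC_\phi\CF\times\CC_\phi\sigma$ is surjective. With $\CF$ and $\sigma$ acting by the adjoint action, this differential is
\[
\mathfrak h\oplus\mathfrak h\longrightarrow\mathfrak h,\qquad
(\xi,\eta)\longmapsto(1-\sigma^q)\xi+\bigl(\CF-(1+\sigma+\dots+\sigma^{q-1})\bigr)\eta .
\]
We have $\CF(1-\sigma)\mathfrak h=(1-\sigma^q)\mathfrak h\subset(1-\sigma)\mathfrak h$, and comparing dimensions shows that the inclusion is an equality. So the cokernel of the differential is the cokernel of $\CF-q$ on $Q=\mathfrak h/(1-\sigma)\mathfrak h$.

As $\sigma$ acts trivially on $Q$, so does its unipotent part $u_j$. Thus $Q$ is a quotient of $\mathfrak h/(1-u_j)\mathfrak h$. Now $\mathfrak h$ is a representation of $\SL_2$ through $j$, and the weights of $\lambda_j$ on $\mathfrak h/(1-u_j)\mathfrak h$ are the lowest weights of its irreducible summands, so they are $\le0$. For $m=|\Lambda|$ we have $\CF^{2m}=\lambda_j(q^m)$. The eigenvalues of $\CF^{2m}$ on $Q$ are therefore of the form $q^{mi}$ with $i\le0$, and none of them is $q^{2m}$. Hence $\CF-q$ is invertible on $Q$.
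\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geometry}]
After Lemma \ref{lem:smooth} and Proposition \ref{prop:flat}, only the last sentence remains. By flatness, the generic points of $Z$ have characteristic zero. By Propositions \ref{prop:standard} and \ref{prop:smoothpoint}, the smooth locus of $Z$ over $\Zp$ meets every irreducible component of $Z_{\overline\QQ}$. So this open set is dense in $Z$, and $Z$ is generically reduced. Being syntomic over $\Zp$, the scheme $Z$ is Cohen--Macaulay. It thus has no embedded points, and is reduced.
\end{proof}

\section{Parameters with $\ell$-adic coefficients}\label{sec:adic}

Fix a prime $\ell\neq p$, and let $v$ be the valuation of $\overline\QQ_\ell$ with $v(\ell)=1$.

\subsection{Integral points}\label{ss:integral}
Let $\HT$ be a split maximal torus of $\HG$, and $\HT_0$ the maximal central torus. For a finite extension $K$ of $\QQ_\ell$, the enlarged Bruhat--Tits building $\mathscr B_K$ is the product of the semisimple building of $\HG_K$ with $X_*(\HT_0)\otimes\mathbb R$. We use the following properties \cite[\S\S2--3]{Ti}.
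\begin{itemize}
\item The group $\LG(K)$ acts on $\mathscr B_K$, with $W$ acting by transport of structure. It acts on the first factor by polysimplicial isometries, and on the second by affine maps preserving $X_*(\HT_0)\otimes\QQ$. The integral model of $\HG$ defines a point $o$, with second coordinate $0$, whose stabilizer is $\LG(\OO_K)$.
\item The $\HG(K)$-translates of the apartment $o+X_*(\HT)\otimes\mathbb R$ cover $\mathscr B_K$. For $\chi\in X_*(\HT)$ and $a\in K^\times$, the element $\chi(a)$ translates this apartment by $-v(a)\chi$. Its walls are defined over $\QQ$.
\item For $K'/K$ finite Galois, there is an $\LG(K)$-equivariant embedding $\mathscr B_K\to\mathscr B_{K'}$ that is the identity on this apartment.
\item A group of isometries of the semisimple building with a bounded orbit has a fixed point.
\end{itemize}

\begin{lemma}\label{lem:bounded}
Every compact subgroup $\Omega\subset\LG(K)$ is $\HG(\overline\QQ_\ell)$-conjugate to a subgroup of $\LG(\overline\ZZ_\ell)$.
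\end{lemma}

\begin{proof}
The orbit $\Omega o$ is finite, since $\LG(\OO_K)$ is open. In the first factor of $\mathscr B_K$, the group $\Omega$ fixes a point, hence the barycenter of a facet. In the second, it fixes the barycenter of the orbit of $0$. So $\Omega$ fixes a point $g(o+\xi)$ with $g\in\HG(K)$ and $\xi\in X_*(\HT)\otimes\QQ$. Over a sufficiently ramified Galois extension $K'$, we have $o+\xi=to$ for some $t\in\HT(K')$. Then $(gt)^{-1}\Omega(gt)$ fixes $o$, and so lies in $\LG(\OO_{K'})$.
\end{proof}

\begin{cor}\label{cor:separated}
Every irreducible component of $Z_{\overline\QQ_\ell}$ contains a point of $Z(\overline\ZZ_\ell)$. The rings $R$ and $R_\ell$ are $\ell$-adically separated.
\end{cor}

\begin{proof}
Take a standard point on the component, and choose $K$ over which $j$, the elements of $\Lambda$ and $q^{1/2}$ are defined. Since $q^{1/2}\in\OO_K^\times$, the image of this $L$-homomorphism lies in the compact group $j(\SL_2(\OO_K))\Lambda$. By Lemma \ref{lem:bounded}, it has a conjugate in $Z(\overline\ZZ_\ell)$. This conjugate lies on the same component, because $\HG$ is connected.

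By Theorem \ref{thm:geometry}, we have $R\subset R_\ell\subset R\otimes\overline\QQ_\ell$, and the last ring is reduced, as $\QQ$ is perfect. Let $f\in\bigcap_i\ell^iR_\ell$. By Krull's intersection theorem, $(1-\ell a)f=0$ for some $a\in R_\ell$. The function $1-\ell a$ is nonzero at every point of $Z(\overline\ZZ_\ell)$, hence on a dense open subset of $Z_{\overline\QQ_\ell}$. So $f=0$.
\end{proof}

\subsection{The universal continuous parameter}

\begin{proof}[Proof of Theorem \ref{thm:adic}]
Separatedness was just proved. Let $\varphi:\Gamma\to\LG(R)$ be the universal $L$-homomorphism, and put $\sigma=\varphi(s)$. By \eqref{eq:eigen}, the identity
\begin{equation}\label{eq:unip}
(\sigma^M-1)^n=0
\end{equation}
holds at every geometric point of $Z$. Since $R$ is reduced, it holds in $M_n(R)$.

Fix $i\ge1$. By \eqref{eq:unip} and the binomial formula, $\sigma^{M\ell^r}\equiv1\pmod{\ell^i}$ for large $r$. So there is an integer $m$ prime to $p$ such that $\sigma^m\equiv1\pmod{\ell^i}$ and such that the group $S^m$ of $m$th powers in $S$ centralizes $P$. Then $S^m$ is open and normal in $\CW$, and $\Gamma\cap S^m=s^{m\ZZ[1/q]}$ is generated by conjugates of $s^m$. Therefore $\varphi\bmod\ell^i$ factors through $\Gamma/(\Gamma\cap S^m)=\CW/S^m$. It thus extends to an $L$-homomorphism on $\CW$ with open kernel, and the extension is unique because $\Gamma$ is dense. Passing to the limit over $i$, we obtain a continuous $L$-homomorphism
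\[
\varphi_\ell:\CW\longrightarrow\LG(\hat R),\qquad\hat R=\varprojlim R_\ell/\ell^iR_\ell .
\]

By Corollary \ref{cor:separated}, $R_\ell$ is a subring of $\hat R$. By \eqref{eq:unip}, the algebra $\ZZ_\ell[\sigma]\subset M_n(R_\ell)$ is a finitely generated $\ZZ_\ell$-module. It is therefore compact, and closed in $M_n(\hat R)$. The positive powers of $s$ are dense in $S$, so $\varphi_\ell(S)\subset\ZZ_\ell[\sigma]$. As $\CW=\Gamma S$, the homomorphism $\varphi_\ell$ takes values in $\GL_n(R_\ell)\cap\LG(\hat R)=\LG(R_\ell)$. This is the required extension.

Finally, let $\psi:\CW\to\LG(A)$ be $\ell$-adically continuous, and obtained from $\psi_0$ over an $\ell$-adically separated $\ZZ_\ell$-algebra $A_0$. The restriction $\psi_0|_\Gamma$ is classified by a map $R_\ell\to A_0$. The pushforward of $\varphi_\ell$ along this map agrees with $\psi_0$ on $\Gamma$. By density they agree on $\CW$ modulo every $\ell^i$, and by separatedness they are equal. Hence $\psi$ is the pushforward of $\varphi_\ell$ along $R_\ell\to A_0\to A$. This map is unique, since it must classify $\psi|_\Gamma$. In particular $\psi$ is determined by $\psi|_\Gamma$, which also proves the uniqueness of $\varphi_\ell$.
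\end{proof}

\end{document}
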